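\documentclass[aps,nofootinbib,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Ghost-free cosmic acceleration from completely broken general covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a term which destroys all the gauge symmetry of the Einstein-Hilbert action can accelerate the universe without producing a ghost or a strongly coupled mode. The term contains only the metric and its first derivatives. On any compact range of expansion rates it can reproduce any regular Friedmann law, including those of the $R+\alpha\Gamma^2$ model and of $f(Q)$ gravity. The determinant of the metric defines a preferred time, with respect to which the nonlinear theory has at most seven degrees of freedom. All seven propagate with real speeds and positive energy on the cosmological solutions and on all nearby backgrounds. The vacuum de Sitter solutions are linearly stable, uniformly in the wavelength. In linear theory the gravitational waves and the Newtonian potentials are those of general relativity. An explicit model runs from the radiation era, across the phantom divide, to de Sitter space.
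\end{abstract}

\maketitle

\section{Introduction}

Supernova observations show that the universe is accelerating \cite{1}, and recent surveys suggest that its dark energy has crossed the phantom divide \cite{2}. Chee \cite{3} proposed that the acceleration comes from a breaking of general covariance. Adding the square of Einstein's first-order Lagrangian $\Gamma$ to the curvature scalar, Chee obtained a vacuum de Sitter solution. This model is an early instance of $f(Q)$ gravity in the coincident gauge \cite{4}. The flat cosmologies of $f(Q)$ gravity have since been found to contain a ghost or to be strongly coupled, in the sense that some degrees of freedom are missing from the quadratic action \cite{5}. Gomes et al.\ \cite{5} argued that ghosts should be expected generically when derivative terms break covariance. Among Lagrangians quadratic in the Christoffel symbols \cite{6}, only those invariant under volume-preserving transformations escape both problems \cite{7}. To our knowledge, the ghost-free extensions constructed so far all keep this gauge symmetry, and they are scalar-tensor theories \cite{8}. A term depending only on the gradient of the determinant, for example, gives k-essence, which cannot stably cross the phantom divide \cite{9}.

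In this letter we show that no gauge symmetry needs to be kept. Let $\kappa^2\rho={\cal E}(H)$ be any smooth Friedmann law with $d{\cal E}/dH\neq0$ on a compact interval of positive $H$. We construct a term $F(g,\partial g)$ which, like $\alpha\Gamma^2$, is a scalar under affine transformations and involves no new field. It has the following properties.

(i) Every flat universe obeying the given law is an exact solution.

(ii) On the slices of constant $\det g$ the nonlinear theory has at most seven gravitational degrees of freedom.

(iii) On these universes, and on every background whose metric and first derivatives are close to theirs, short waves of all seven modes have real frequency and positive energy. No symmetry of the background is assumed.

(iv) Each zero of ${\cal E}$ gives a vacuum de Sitter solution that is linearly stable at all wavelengths.

Several ingredients come from earlier work. Nonmetricity has been used to define an aether or a time function in \cite{10}, and it has been decomposed along the slices of an independent scalar field in \cite{11}. That a preferred frame can remove ghosts is known from massive and Ho\v rava gravity \cite{12}. As in those theories and in \cite{13}, some of our equations are elliptic on the preferred slices. Fixing the background first and then adding terms quadratic in the deviations from it is the method of \cite{14}. The new result is that (i)--(iv) can be achieved with the metric and its first derivatives alone.

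\section{Field equations}

Our action is
\begin{equation}
S=\frac1{2\kappa^2}\int\sqrt{-g}\,(R+F)\,d^4x+S_m ,
\end{equation}
where $\kappa^2=8\pi G_N$ and the signature is $(-+++)$. The matter Lagrangian is covariant, of first order in the matter fields, and free of derivatives of the metric. Put
\[
Q_{\lambda\mu\nu}=\partial_\lambda g_{\mu\nu},\qquad \phi=\ln\sqrt{-g},
\]
so that $\partial_\mu\phi$ is the contracted Christoffel symbol. We consider metrics for which this covector is timelike, and define
\begin{equation}
\theta=\sqrt{-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi},\qquad u_\mu=-\partial_\mu\phi/\theta .
\end{equation}
Complete $u$ to an orthonormal frame $(u,e_i)$ and write $Q(a,b,c)=a^\lambda b^\mu c^\nu Q_{\lambda\mu\nu}$. With repeated indices summed, let
\begin{align}
V&=\tfrac12Q(u,e_i,e_i)=\theta+\tfrac12Q(u,u,u),& \sigma&=\theta-\tfrac23V,\nonumber\\
W_{ij}&=Q(e_i,u,e_j),& W&=W_{ii},\label{blocks}\\
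Y_{ijk}&=\tfrac12Q(e_i,e_j,e_k),& Y_i&=Y_{ijj},\qquad Z_i=Y_{ijj}+Y_{jji}.\nonumber
\end{align}
The components $Q(u,u,e_i)$ are left out on purpose.

Choose a smooth function $U(V)$ and a constant $0<\varepsilon\le2/3$, and set
\begin{equation}
\mu=1-\frac{3U'}{4V},\qquad \ell=1-\frac34U'',\qquad m=\mu-1,\qquad \eta=\varepsilon m .
\label{mu}
\end{equation}
On the range of $V$ of interest we require
\begin{equation}
\ell\neq0,\qquad \mu>\max(1,\ell).
\label{cond}
\end{equation}
The symmetry breaking term is
\begin{equation}
F=U(V)+\frac23\Big(1-\frac{\mu^2}{\ell}\Big)W^2-Z_iZ_i-2m\,(\sigma W+Y_iY_i)+\eta\,(\sigma^2+W_{ij}W_{ij}).
\label{F}
\end{equation}
It does not depend on the choice of the $e_i$, and it is a scalar under affine changes of coordinates. Thus (1) is a symmetric teleparallel action in the coincident gauge, with nonmetricity $Q_{\lambda\mu\nu}$. Variation of the metric gives the second-order equations
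\begin{equation}
R^{\mu\nu}-\frac12Rg^{\mu\nu}=\kappa^2T^{\mu\nu}+\frac12Fg^{\mu\nu}+\frac{\partial F}{\partial g_{\mu\nu}}-\frac1{\sqrt{-g}}\,\partial_\lambda\Big(\sqrt{-g}\,\frac{\partial F}{\partial Q_{\lambda\mu\nu}}\Big).
\label{eom}
\end{equation}

We first bound the number of degrees of freedom without any approximation. Take affine coordinates with $\partial_0\phi>0$, write the preferred slices as $x^0=T(\phi,x^i)$, and use $(\phi,x^i)$ as independent variables. The slices have tangent vectors $\tau_i^\mu=(\partial_iT,\delta_i^k)$, induced metric $\gamma_{ij}=g_{\mu\nu}\tau_i^\mu\tau_j^\nu$, lapse $1/\theta$ and shift $-u^i/\theta$. Comparing the volume elements of the two coordinate systems, we find
\begin{equation}
\theta=\frac{e^{-\phi}\sqrt\gamma}{\partial_\phi T},\qquad u^0=e^{-\phi}\sqrt\gamma+u^k\partial_kT,\qquad g^{\mu\nu}=-u^\mu u^\nu+\gamma^{ij}\tau_i^\mu\tau_j^\nu .
\label{hodo}
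\end{equation}
Conversely, any $(T,\gamma_{ij},u^i)$ with $\partial_\phi T>0$ defines by (\ref{hodo}) a metric with $\ln\sqrt{-g}=\phi$. These ten functions are therefore unconstrained variables equivalent to $g_{\mu\nu}$.

The expression for $g^{\mu\nu}$ contains no $\phi$-derivative. Neither do $W_{ij}$ and $Y_{ijk}$, which involve only derivatives of $g_{\mu\nu}$ along the slices. Applying $u=\theta\partial_\phi+u^k\partial_k$ to the definition of $\gamma_{ij}$ gives
\[
V=\tfrac12\gamma^{ij}u(\gamma_{ij})-\gamma^{ij}g_{0\mu}\tau_i^\mu\,u(\partial_jT).
\]
Hence the only time derivatives in $F$ are $\partial_\phi\gamma_{ij}$, $\partial_\phi T$ and the spatial gradient of $\partial_\phi T$. The same is true of the ADM form of the Einstein-Hilbert action. The three $u^i$ are auxiliary, and $T$ and $\gamma_{ij}$ enter with first time derivatives only. The symplectic form is then $\int(\delta p_T\wedge\delta T+\delta p^{ij}\wedge\delta\gamma_{ij})\,d^3x$ plus that of matter. There are at most seven gravitational canonical pairs, which proves (ii).

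Such a count depends on the slicing \cite{13,15}. Throughout this letter initial data are given on the preferred slices, and perturbations decay at spatial infinity.

\section{Cosmological model}

Consider the flat metric
\[
ds^2=-N^2(dx^0)^2+a^2d{\bf x}^2,
\]
where $N$ and $a$ depend on $x^0$. A dot will denote the derivative with respect to proper time, $dt=N\,dx^0$, and $H=\dot a/a$. From (\ref{blocks}),
\[
V=3H,\qquad \sigma=\frac{d}{dt}\ln(Na),\qquad W_{ij}=0,\qquad Y_{ijk}=0 .
\]
Rotations and translations are symmetries of the action. The equations (\ref{eom}) therefore reduce to the variations with respect to $N$ and $a$ of
\begin{equation}
\frac1{2\kappa^2}\int Na^3\left[-6H^2+U(3H)+\eta\sigma^2\right]dx^0+S_m .
\label{mini}
\end{equation}
We take
\begin{equation}
N=1/a,\qquad \sigma=0,\qquad \theta=2H .
\label{bg}
\end{equation}
The term $\eta\sigma^2$ then has zero first variation, and the two equations become
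\begin{equation}
\kappa^2\rho={\cal E}(H)\equiv3H^2+\tfrac12(U-VU'),\qquad 2\ell\dot H=-\kappa^2(\rho+p).
\label{fried}
\end{equation}
Since $d{\cal E}/dH=6H\ell$, the second follows from the first and the conservation of matter. There are also solutions with $\sigma\neq0$. For them (\ref{mini}) has the first integral $Na^3[{\cal E}-\kappa^2\rho+O(\sigma^2)]$, so a small departure from (\ref{bg}) acts in the Friedmann equation like spatial curvature.

If ${\cal E}$ is prescribed, the first equation of (\ref{fried}) is solved by
\begin{equation}
U(V)=-2V\int^V\frac{{\cal E}(\tilde V/3)-\tilde V^2/3}{\tilde V^2}\,d\tilde V-MV .
\label{U}
\end{equation}
The constant $M$ changes neither ${\cal E}$ nor $\ell$, but it adds $M/(4H)$ to $\mu$. On a compact interval where $d{\cal E}/dH\neq0$, the conditions (\ref{cond}) thus hold for all large $M$. This proves (i).

The model of \cite{3} has $\alpha\Gamma^2=36\alpha H^4$ and corresponds to\footnote{The law (\ref{chee}) agrees with the $f(Q)$ Friedmann equation of \cite{4}. The cosmological equations printed in \cite{3} differ from it, although Eq.~(17) there has the same de Sitter point.}
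\begin{equation}
U=\tfrac49\alpha V^4-MV,\qquad {\cal E}=3H^2(1-18\alpha H^2).
\label{chee}
\end{equation}
Here $\ell=1-36\alpha H^2$ and $\mu=1-12\alpha H^2+M/(4H)$. For $\alpha>0$ and $M=2/\sqrt\alpha$, the conditions (\ref{cond}) hold on $1/36<\alpha H^2\le1/12$. This range contains the de Sitter solution $H^2=1/(18\alpha)$.

The branch of (\ref{chee}) that ends at this solution has no matter era. A complete history is obtained from
\begin{equation}
U=H_*^2\Big(4x^2-9x-\frac{12}{x}\Big),\qquad x=\frac{3H_*}{V},
\label{model}
\end{equation}
where $H_*>0$ is a constant. This function has no constant term. It gives $3H^2=\kappa^2(\rho+\rho_{\rm de})$ with $x=H_*/H$ and
\[
\kappa^2\rho_{\rm de}=3H_*^2(3x-2x^2),\qquad \ell=1+\tfrac32x^3-2x^4,\qquad m=x-\tfrac34x^3+\tfrac23x^4 .
\]
For $0<x\le1$ we have $\ell\ge1/2$, $m>0$ and
\[
\mu-\ell=x\left(1-\tfrac94x^2+\tfrac83x^3\right)\ge\tfrac{781}{1024}\,x ,
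\]
the bracket being smallest at $x=9/16$. So (\ref{cond}) holds for every $H\ge H_*$.

As radiation and dust dilute, $H$ decreases from infinity to $H_*$. The dark energy is negligible at early times, and the expansion changes from decelerating to accelerating. The density $\rho_{\rm de}$ grows until $x=3/4$ and falls afterwards. Therefore $w_{\rm de}$ crosses $-1$ exactly once, from below, when $\kappa^2\rho/3H^2=47/128$.

\section{Perturbations}

We write the lapse, shift and spatial metric of the slices $x^0={\rm const}$ as
\[
N=a^{-1}e^{\nu},\qquad N^i=a^{-2}\beta_i,\qquad h_{ij}=a^2(e^{2\chi})_{ij}.
\]
No gauge condition can be imposed. Let
\[
D_i=a^{-1}\partial_i,\qquad \zeta=\tfrac13\chi_{ii},\qquad s=\nu+\zeta,\qquad \varphi=\tfrac12\delta\phi=\zeta+\tfrac12s,
\]
\[
v=\dot\zeta-H\nu,\qquad w=D_i\beta_i .
\]
In an orthonormal frame adapted to these slices, the background has $Q_{000}=2H$ and $Q_{0ij}=2H\delta_{ij}$. The other components are, to first order,
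\[
Q_{i00}=-2D_i\nu,\qquad Q_{00i}=\dot\beta_i-2H\beta_i,\qquad Q_{i0j}=D_i\beta_j,\qquad Q_{ijk}=2D_i\chi_{jk}.
\]
In this frame $u=(\sqrt{1+b^2},b_i)$, with $b_i=-D_i\varphi/H$ to first order. Boosting to the frame $(u,e_i)$ gives, to first order,
\begin{equation}
\delta V=3v,\qquad \sigma=\dot s,\qquad W_{ij}=D_i\beta_j,\qquad Y_{ijk}=D_i(\chi_{jk}-\varphi\delta_{jk}),\qquad Y_i=-\tfrac32D_is .
\label{first}
\end{equation}

Only $V$ is needed to second order. Let $n$ be the unit normal to $x^0={\rm const}$. To that order,
\[
\theta=n(\phi)-Hb^2,\qquad \tfrac12Q(u,u,u)=\tfrac12Q_{000}+\tfrac52Hb^2+b_i\left(Q_{00i}+\tfrac12Q_{i00}\right).
\]
Since $Q_{000}=-2n(\ln N)$, their sum is
\begin{equation}
V=n(\ln\sqrt h)+\frac1H\,D_i\varphi\left(\tfrac32D_i\varphi+D_i\nu-\dot\beta_i+2H\beta_i\right).
\label{V2}
\end{equation}

Take a Fourier mode along the third axis, with physical wave number $q=k/a>0$. Split $\chi_{ij}$ into the scalar part ${\rm diag}(\psi,\psi,\psi+E)$, the vector part $\chi_{A3}=C_A$ and the traceless tensor part $t_{AB}$, where $A,B=1,2$. Put $r_A=D_3\beta_A$. Then
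\begin{equation}
\zeta=\psi+\tfrac13E,\qquad Z_3=-2D_3(\nu+\psi),\qquad Z_A=D_3C_A .
\label{Z}
\end{equation}

We write the quadratic action as $(2\kappa^2)^{-1}\int a^3L\,dt\,d^3x$ and compute it first on a vacuum de Sitter solution. There ${\cal E}=0$, so that
\[
U(V)=-6H^2-4mHV+6(1-\ell)v^2+\dots
\]
with constant $H$, $m$ and $\ell$. The first term combines with $R$ into $N\sqrt h\,(\delta K_{ij}\delta K^{ij}-\delta K^2+{}^{(3)}R)$, up to a divergence. Here $\delta K_{ij}$ is the deviation of the extrinsic curvature from $Hh_{ij}$, with frame components $\dot\chi_{ij}-H\nu\delta_{ij}-D_{(i}\beta_{j)}$. This part contributes to $L$
\begin{equation}
\dot t_{AB}^2-q^2t_{AB}^2+2\big(\dot C_A-\tfrac12r_A\big)^2-6v^2+\tfrac23\dot E^2+4vw-\tfrac43\dot Ew+q^2(2\psi^2+4\nu\psi).
\label{EH}
\end{equation}
For the term $-4mHV$ we use (\ref{V2}), the relation $\nu=\frac32s-\varphi$, and the identity $N\sqrt h\,n(\ln\sqrt h)=(\partial_0-N^i\partial_i)\sqrt h$. After integration by parts it contributes
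\begin{equation}
4mw\,(\dot\varphi+4H\varphi-3H\zeta)-2mq^2(\varphi^2+3\varphi s).
\label{lin}
\end{equation}
The first bracket equals $v+\frac12\dot s+3Hs$. The remaining terms of $F$ follow from (\ref{first}) and (\ref{Z}). Adding everything, we obtain $L=L_T+L_V+L_S$ with
\begin{align}
L_T={}&\dot t_{AB}^2-q^2t_{AB}^2,\label{LT}\\
L_V={}&2\big(\dot C_A-\tfrac12r_A\big)^2+\eta r_A^2-q^2C_A^2,\label{LV}\\
L_S={}&-6\ell\Big(v-\frac{\mu w}{3\ell}\Big)^2+\tfrac23(\dot E-w)^2+\eta(\dot s^2+w^2)+12mHsw\nonumber\\
&-2q^2\left[\nu^2+(\nu+\psi)^2+m(\zeta+2s)^2\right].\label{LS}
\end{align}
The expansions (\ref{first}) and (\ref{V2}) hold on every background (\ref{bg}). Matter and the time dependence of $H$ affect only the terms of the metric perturbation with fewer than two derivatives. The two-derivative terms of (\ref{LT})--(\ref{LS}) are therefore valid along the whole cosmic history.

The tensor Lagrangian is that of general relativity. In the vector sector the shift equation gives $r_A=2\dot C_A/(1+2\eta)$, and
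\begin{equation}
L_V=\frac{4\eta}{1+2\eta}\,\dot C_A^2-q^2C_A^2 .
\label{LVr}
\end{equation}
Its kinetic and gradient energies are positive, because $\eta>0$.

The scalar gradient energy is positive definite, because $m>0$ and $\nu$, $\nu+\psi$ and $\zeta+2s=2\nu+3\psi+E$ are independent. The scalar kinetic terms are four independent squares in $(v,\dot E,\dot s,w)$, with coefficients $-6\ell$, $2/3$, $\eta$ and $\eta$. The total coefficient of $w^2$ is
\begin{equation}
c=\frac23\Big(1-\frac{\mu^2}{\ell}\Big)+\eta .
\label{c}
\end{equation}
If $\ell<0$, this quadratic form is positive definite, and it remains so after $w$ is eliminated. If $\ell>0$, it has three positive directions and one negative direction, while $c\le\frac23\mu(1-\mu/\ell)<0$ by (\ref{cond}). Completing the square in $w$ then removes the negative direction, and by Sylvester's law of inertia the remaining form is positive definite. In both cases two tensor, two vector and three scalar modes propagate with positive kinetic and gradient energy. Their number reaches the bound of Sec.~II, so no mode is missing.

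We next drop the symmetry of the background. At any point, the principal symbol $P(\xi)$ is the quadratic form obtained from the two-derivative terms of the second variation by the substitution $\delta Q=\xi\otimes\delta g$. It depends continuously on $(g,Q)$. Write $\xi=\omega u+q\hat k$, where $\hat k$ is a unit covector orthogonal to $u$. Split $\delta g$ into a shift part $\Sigma_{\mu\nu}=u_{(\mu}\beta_{\nu)}$, with $\beta\perp u$, and seven other components $X$.

The change $Q\to Q+u\otimes\Sigma$ alters neither $\partial\phi$ nor any quantity in (\ref{blocks}), so it leaves $F$ unchanged. We may differentiate this identity along any line in $Q$ on which $u$ stays fixed. The directions $u\otimes\delta g$ have this property, since they only rescale $\partial\phi$. So do the directions $\hat k\otimes\Sigma'$, where $\Sigma'$ is another shift part, since $\Sigma'$ is traceless. The Hessian of $F$ therefore obeys
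\begin{equation}
F''[u\otimes\Sigma,\,u\otimes\delta g]=0,\qquad F''[u\otimes\Sigma,\,\hat k\otimes\Sigma']=0
\label{hess}
\end{equation}
on every background. The Einstein-Hilbert symbol has the same structure, as its ADM form shows. Thus the shift-shift block of $P$ is independent of $\omega$, and the mixed block is at most linear in $\omega$:
\[
P=\begin{pmatrix}\omega^2P_2+\omega qP_1+q^2P_0& q(\omega R_1+qR_0)\\ q(\omega R_1+qR_0)^T& q^2\mathsf C\end{pmatrix}.
\]

On the cosmological background $\mathsf C$ is proportional to ${\rm diag}(\frac12+\eta,\frac12+\eta,c)$, which is invertible. Eliminating the shift leaves the symbol
\begin{equation}
\omega^2\mathsf K+\omega q\,\mathsf M-q^2\mathsf G
\label{pencil}
\end{equation}
with real symmetric $7\times7$ matrices, and we have just shown that $\mathsf K>0$ and $\mathsf G>0$ there. Invertibility and positivity are open conditions, and $\hat k$ ranges over a compact sphere. They hold, therefore, for all $\hat k$ and all $(g,Q)$ in a neighborhood of the cosmological values.

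In that neighborhood the shift equation is elliptic. With $\lambda=\omega/q$, the dispersion relation is equivalent to
\[
\begin{pmatrix}0&\mathsf G\\ \mathsf G&-\mathsf M\end{pmatrix}\begin{pmatrix}X\\ \tilde X\end{pmatrix}=\lambda\begin{pmatrix}\mathsf G&0\\0&\mathsf K\end{pmatrix}\begin{pmatrix}X\\ \tilde X\end{pmatrix}.
\]
The left matrix is symmetric and invertible, and the right one is positive definite. There are thus fourteen real nonzero roots, counted with multiplicity, and a complete set of eigenvectors. The energy of each wave is a positive multiple of
\[
\omega\,X^T(2\omega\mathsf K+q\mathsf M)X=X^T(\omega^2\mathsf K+q^2\mathsf G)X>0 .
\]
This proves (iii).

The same Lagrangian gives the linear response to sources well inside the horizon. A static density adds $-2\kappa^2\nu\,\delta\rho$ to $L$, and the terms of order $q^2$ in (\ref{LS}) yield
\begin{equation}
D_iD_i\nu=4\pi G_N\,\delta\rho,\qquad \psi=-\nu .
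\end{equation}
The Newtonian and lensing potentials are those of general relativity. By (\ref{LV}), the field of a stationary mass current is Einstein's multiplied by $1/(1+2\eta)$, which tends to one as $\varepsilon\to0$. The response to a static stress is different, since $(\nu+\psi)^2$ enters (\ref{LS}) and (\ref{EH}) with opposite signs.

In the model (\ref{model}) general relativity is also recovered at early times for sources of nonzero frequency. As $H\to\infty$ we have $m\to0$ and $\ell-1=o(m)$, so $P=P^{(0)}+mP^{(1)}+o(m)$, where $P^{(0)}$ is the symbol of $R-Z_iZ_i$. Fix $\lambda^2\notin\{0,1,9/(5\varepsilon)\}$. By (\ref{Z}), $Z_i=0$ is an admissible gauge condition for the time and the transverse coordinates. Hence $P^{(0)}$ is a gauge-fixed Einstein symbol, whose kernel is the longitudinal coordinate mode $\nu=\psi=0$, $w=\dot E$.

On that mode $P^{(1)}$ equals $(\frac{10}{9}\varepsilon\omega^2-2q^2)E^2\neq0$, and a conserved source has no component along it. After the equation along this mode is divided by $m$, the system has an invertible triangular limit as $m\to0$. The response to any conserved source thus converges to a solution of the linearized Einstein equations.

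\section{Stability of the de Sitter solution}

On a vacuum de Sitter solution, (\ref{LT})--(\ref{LS}) are exact for all $k$. Eliminate the shift, let $X$ denote the seven remaining variables, and put
\[
\|X\|=|X|+\frac{|\dot X|}{H+q}.
\]
We shall prove that
\begin{equation}
\|X(t)\|\le C_0\,\|X(t_0)\|\qquad(t\ge t_0),
\label{bound}
\end{equation}
with a constant $C_0$ independent of $k$ and $t_0$.

The reduced Lagrangian has the form
\[
L=\dot X^T\mathsf K\dot X+H\dot X^T\mathsf B_1X+H^2X^T\mathsf B_0X-q^2X^T\mathsf GX,
\]
where the matrices are constant and independent of $k$. In terms of $y=aX$ and $z=q/H$, its equations are
\[
\mathsf Ky_{zz}+z^{-1}\mathsf Ay_z+\mathsf Gy=z^{-2}\mathsf By ,
\]
with $\mathsf B$ constant and $\mathsf A=\frac12(\mathsf B_1^T-\mathsf B_1)$ antisymmetric. The term with $\mathsf A$ drops out of the derivative of the positive quantity $I=y_z^T\mathsf Ky_z+y^T\mathsf Gy$, so $|dI/dz|\le{\rm const}\cdot z^{-2}I$. As $z^{-2}$ is integrable on $z\ge1$, $I$ changes there by a bounded factor. Inside the horizon $\|X\|$ therefore decays like $1/a$, uniformly in $k$.

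Outside the horizon put $\xi_1=v-\mu w/(3\ell)$ and $\xi_2=\dot E-w$, and recall that $v=\dot\zeta+H\zeta-Hs$. Variation of (\ref{LS}) with respect to $w$, $\zeta$, $E$ and $s$ gives
\begin{align}
\eta w&=\tfrac23\xi_2-2\mu\xi_1-6mHs,\nonumber\\
\dot\xi_1+2H\xi_1&=O(q^2X),\qquad \dot\xi_2+3H\xi_2=O(q^2X),\label{late}\\
\ddot s+3H\dot s+\frac{36}{\varepsilon^2}H^2s&=\frac{6H}{\eta}\Big[\ell\xi_1+\frac1\varepsilon\big(\tfrac23\xi_2-2\mu\xi_1\big)\Big]+O(q^2X).\nonumber
\end{align}
The system is closed by
\begin{equation}
\dot\zeta+H\zeta=\xi_1+\frac{\mu w}{3\ell}+Hs,\qquad \dot E=\xi_2+w .
\label{late2}
\end{equation}
Without the $q^2$ terms it is triangular. Its solutions are combinations of the powers $a^\delta$ with
\[
\delta=0,\quad-1,\quad-2,\quad-3,\quad-\frac32\pm i\sqrt{\frac{36}{\varepsilon^2}-\frac94}\,.
\]
The vector and tensor exponents are $0$ and $-3$. The evolution without the $q^2$ terms is thus bounded. With $\ln a$ as time, those terms are a perturbation of size $z^2$, and $\int z^2\,d\ln a\le1/2$ over $z\le1$. Gronwall's inequality completes the proof of (\ref{bound}).

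For fixed $k$ the terms $O(q^2X)$ are now $O(a^{-2})$. The equations (\ref{late}) and (\ref{late2}) give in turn
\[
\xi_1,\ \xi_2=O(a^{-2}\ln a),\qquad s,\ w,\ \dot E=O(a^{-3/2}),\qquad \zeta,\ \nu=O(a^{-1}).
\]
Likewise $\dot C_A$, $r_A$ and $\dot t_{AB}$ are $O(a^{-2})$. The shift is obtained from $w$ and $r_A$ on division by $q$, so $\beta_i=O(a^{-1/2})$. The perturbations of the lapse, the shift and the volume all decay. The traceless part of $\chi_{ij}$ freezes, as a gravitational wave does in general relativity. This proves (iv), in particular for the solution $H^2=1/(18\alpha)$ of (\ref{chee}) and for the final state of (\ref{model}).

The term $F$ can even be taken to be a polynomial in the Christoffel symbols, as in \cite{3}. Our proofs of (i)--(iv) used only that $F$ is built from the quantities (\ref{blocks}), together with its expansion to second order about (\ref{bg}). Since $V=\frac32(\theta-\sigma)$, we may replace it by
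\[
U_0(\theta)-U_0'(\theta)\sigma+\sum_jc_j(\theta)I_j,\qquad U_0(\theta)=U(3\theta/2),
\]
where the $I_j$ are $\sigma^2$, $\sigma W$, $W^2$, $W_{ij}W_{ij}$, $Y_iY_i$ and $Z_iZ_i$. The quantities $\theta^2$, $\theta^3\sigma$ and $\theta^6I_j$ are polynomials in $Q_{\lambda\mu\nu}$ and $g^{\mu\nu}$. On a compact interval of positive $\theta$, approximate $U_0$ and the $c_j$ in the $C^2$ norm by $\theta^6$ times polynomials in $\theta^2$, with agreement to second order at the de Sitter point if there is one. The result is a polynomial that starts at sixth order in the Christoffel symbols or higher. Its Friedmann law is as close to the given one as we wish. Property (ii) is unaffected, (iii) persists by continuity, and the quadratic action on de Sitter space is unchanged.

These results concern backgrounds whose metric gradients are close to the cosmological ones. They do not cover flat space or the solar system, and we have not proved a nonlinear existence theorem or fitted the models to data. The scale $H_*$ is a free parameter, so the cosmological constant problem is not solved. Within this domain, acceleration by symmetry breaking is compatible with a complete and ghost-free spectrum for every regular Friedmann law.

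\begin{thebibliography}{99}

\bibitem{1} A. G. Riess et al., Astron. J. 116, 1009 (1998); S. Perlmutter et al., Astrophys. J. 517, 565 (1999).

\bibitem{2} DESI Collaboration, arXiv:2503.14738.

\bibitem{3} G. Y. Chee, {\it Acceleration of the cosmic expansion induced by symmetry breaking}, arXiv preprint (January 2013).

\bibitem{4} J. Beltr\'an Jim\'enez, L. Heisenberg and T. Koivisto, Phys. Rev. D 98, 044048 (2018), arXiv:1710.03116; J. Beltr\'an Jim\'enez, L. Heisenberg, T. S. Koivisto and S. Pekar, Phys. Rev. D 101, 103507 (2020), arXiv:1906.10027.

\bibitem{5} D. A. Gomes, J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, Phys. Rev. Lett. 132, 141401 (2024), arXiv:2311.04201; L. Heisenberg, M. Hohmann and S. Kuhn, arXiv:2311.05495; J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, arXiv:2606.30036.

\bibitem{6} M. M. Anber, U. Aydemir and J. F. Donoghue, Phys. Rev. D 81, 084059 (2010), arXiv:0911.4123.

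\bibitem{7} A. Ganz and M. Spinelli, arXiv:2511.19101.

\bibitem{8} A. G. Bello-Morales and A. L. Maroto, arXiv:2308.00635; A. G. Bello-Morales, J. Beltr\'an Jim\'enez, A. Jim\'enez Cano, T. S. Koivisto and A. L. Maroto, arXiv:2406.19355.

\bibitem{9} A. Vikman, Phys. Rev. D 71, 023515 (2005), astro-ph/0407107.

\bibitem{10} C. Heinicke, P. Baekler and F. W. Hehl, gr-qc/0504005; M. Ismail and D. Mattingly, arXiv:2604.08511.

\bibitem{11} Y. Yu, Z. Chang and X. Gao, {\it Spatially covariant gravity with nonmetricity} (2024).

\bibitem{12} V. A. Rubakov, hep-th/0407104; S. L. Dubovsky, JHEP 10, 076 (2004), hep-th/0409124; D. Blas, O. Pujol\`as and S. Sibiryakov, JHEP 04, 018 (2011), arXiv:1007.3503.

\bibitem{13} A. De Felice, D. Langlois, S. Mukohyama, K. Noui and A. Wang, arXiv:1803.06241; A. De Felice, S. Mukohyama and K. Takahashi, arXiv:2110.03194.

\bibitem{14} P. Creminelli, M. A. Luty, A. Nicolis and L. Senatore, JHEP 12, 080 (2006), hep-th/0606090.

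\bibitem{15} {\it Tilting initial hypersurfaces and counting degrees of freedom in field theory}, arXiv:2612.30620.

\end{thebibliography}

\end{document}
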